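# Optimal constants in the transfinite James–Krivine theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Judd and Odell proved that, for $p=1$ and $p=\infty$, an $\ell_p$-tree of sufficiently large order has an almost isometric block subtree of any prescribed countable order $\alpha$. They asked for which $\alpha$ this holds when $1<p<\infty$. We determine the best possible constant for every such $p$ and every $\alpha$. It is $n^{\max(1/p,\,1-1/p)}$ if $\omega(n-1)<\alpha\le\omega n$, and it is infinite if $\alpha\ge\omega^2$. In particular, the answer to their question is $\alpha\le\omega$. We obtain the corresponding result for the Bourgain $\ell_p$-index. The same construction shows that $\ell_p$ is arbitrarily distortable on Schreier sets of order one, and answers questions of Gowers and of Halbeisen and Odell.

## 1. Introduction

Scalars are real. Unless stated otherwise,
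$$1<p<\infty,\qquad 1/p+1/q=1,\qquad r=\min(p,q).$$
A sequence $(x_i)$ is *$K$-equivalent to the $\ell_p$ basis* if
$$c\|a\|_p\le\Big\|\sum a_ix_i\Big\|\le C\|a\|_p$$
for all finitely supported $a$, with $C/c\le K$.

A *tree* is a set $T$ of nonempty finite sequences that is closed under nonempty initial segments. Its derived trees $T^\alpha$ are obtained by repeatedly deleting maximal nodes, taking intersections at limit ordinals. Its *order* $o(T)$ is the least $\alpha$ with $T^\alpha=\emptyset$, or $\infty$ if there is none.

An *$\ell_p$-$K$-tree* is a tree whose nodes are normalized sequences $K$-equivalent to the $\ell_p$ basis. A *block tree* of $T$ is a tree each of whose nodes is a normalized block sequence of a node of $T$. Every block subtree in the sense of [JO] generates a block tree, so our lower bounds apply to their notion as well.

For $\alpha<\omega_1$ and $K\ge1$, let $b_p(\alpha,K)$ be the infimum of the numbers $L$ with the following property:

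> There is $\beta<\omega_1$ such that, in every Banach space, every $\ell_p$-$K$-tree of order at least $\beta$ has a block tree that is an $\ell_p$-$L$-tree of order at least $\alpha$.

Define $c_p(\alpha,K)$ in the same way, but allow the new tree to be any tree in the same space. This is the version relevant to the Bourgain $\ell_p$-index. Both functions are nondecreasing in $\alpha$ and are at most $K$.

### Previous results

The main theorem of Judd and Odell [JO, Theorem 1.1], which extends an argument of James, gives $b_p(\alpha,K)=1$ for $p\in\{1,\infty\}$ and all $\alpha,K$.

For $1<p<\infty$, they observed that their theorem holds for $\alpha\le\omega$ by Krivine's theorem [K]. They also observed that it fails at some countable ordinal, by the distortion theorem of Odell and Schlumprecht [OS1]. Their Question 2 asks for which ordinals it holds.

Causey [C, §6] gave sharp constant-reduction results for $\ell_1$ and $c_0$. In [C, §7] he drew positive consequences from Krivine's theorem for $1<p<\infty$, and quantified the Odell–Schlumprecht distortion to bound where constant reduction fails.

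Two related problems concern spreading models.

* Gowers asked whether $\ell_2$ can be distorted, by any factor greater than one, with witnesses supported on sets of the Schreier family $\mathcal S_1=\{F:|F|\le\min F\}$. See the introduction of [BCM].
* Halbeisen and Odell [HO, §5.2] asked whether, given $K>1$, one can renorm $\ell_p$ so that no asymptotic model is $K$-equivalent to the $\ell_p$ basis. They noted that this was also open for spreading models.

### Results

**Theorem A.** *Let $(\kappa,\xi)$ be either $(b_p,\omega)$ or $(c_p,\omega^2)$. Let $K\ge1$ and $n\in\mathbb N$.*

1. $\kappa(\xi n,K)=\min\{K,n^{1/r}\}$.
2. *If $\xi(n-1)<\alpha\le\xi n$, then*
$$\Big(\frac{n}{1+(n-1)K^{-r}}\Big)^{1/r}\le\kappa(\alpha,K)\le\min\{K,n^{1/r}\}.$$
*In particular, $\sup_K\kappa(\alpha,K)=n^{1/r}$.*
3. *If $\xi\omega\le\alpha<\omega_1$, then $\kappa(\alpha,K)=K$.*

*For the upper bounds in (1) and (2), one can take $\beta$ to be a finite multiple of $\xi$.*

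Part (2) gives $b_p(\omega+1,K)>1$ for every $K>1$. This settles Question 2 of [JO].

**Corollary.** *For $1<p<\infty$, the conclusion of [JO, Theorem 1.1] holds for $\alpha$ if and only if $\alpha\le\omega$.*

**Theorem B.** *For every $K>1$ there is a norm $|\!|\!|\cdot|\!|\!|$ on $\ell_p$, satisfying $K^{-1}\|x\|_p\le|\!|\!|x|\!|\!|\le\|x\|_p$, with the following properties.*

1. *For every infinite block sequence $(z_i)$ there are $F\in\mathcal S_1$ and $x,y\in\operatorname{span}\{z_i:i\in F\}$ with*
$$\|x\|_p=\|y\|_p=1,\qquad |\!|\!|x|\!|\!|=1,\qquad |\!|\!|y|\!|\!|=1/K.$$
2. *No asymptotic model of this space is $L$-equivalent to the $\ell_p$ basis with $L<K$. In particular, the same holds for spreading models of normalized basic sequences.*

This answers both problems above affirmatively.

To my knowledge, the exact constants in Theorem A, the failure at $\xi+1$, and Theorem B are new. I know [C, §7] only through its summary in the introduction of that paper. I therefore claim no novelty for the value $1$ when $\alpha\le\xi$, or for the absence of a $K$-independent bound when $\alpha$ is large. For fixed $K$ and $\alpha$ strictly between $\xi(n-1)$ and $\xi n$, $n\ge2$, we obtain only the bounds in (2).

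The upper bounds build on the stabilization method of Odell, Rosenthal and Schlumprecht [ORS]. The lower bounds use the entropy method of [OS1], rapidly increasing sequences as in [S], and a variant of a space from [OS2]. All estimates needed from the last three sources are proved here. The main new ingredients are Lemma 2, Proposition 5 and Proposition 8.

## 2. Large families

Write $s^\frown t$ for concatenation and $T_s=\{t\ne\emptyset:s^\frown t\in T\}$. We use the standard identities, valid for $s\in T$,
$$(T^\alpha)^\beta=T^{\alpha+\beta},\qquad (T^\alpha)_s=(T_s)^\alpha,\qquad s\in T^\alpha\iff o(T_s)\ge\alpha. \tag{2.1}$$
The order of an arbitrary set of nonempty finite sequences means the order of the tree it generates.

Let $\mathcal F$ be a set of $N$-tuples $(s_1,\dots,s_N)$ of nonempty finite sequences. For $N=1$, call $\mathcal F$ *$\xi$-large* if its order is at least $\xi$. For $N>1$, call it $\xi$-large if the set of those $s_1$ whose section
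$$\{(s_2,\dots,s_N):(s_1,\dots,s_N)\in\mathcal F\}$$
is $\xi$-large has order at least $\xi$. Thus $\omega$-large means that one can choose $s_1,\dots,s_N$ in turn, each as long as one wishes.

For a tree $T$ put
$$T^{[N]}=\{(s_1,\dots,s_N):s_1{}^\frown\cdots{}^\frown s_N\in T\}.$$
Induction on $N$, using (2.1), gives
$$o(T)\ge\xi N\iff T^{[N]}\text{ is $\xi$-large}. \tag{2.2}$$
Supersets of large sets are large. Hence the concatenations of a $\xi$-large set of $N$-tuples form a set of order at least $\xi N$. Another immediate induction shows that the projection of a $\xi$-large set onto any nonempty set of coordinates is $\xi$-large.

## 3. The upper bounds

Let $S_k$ be the unit sphere of $\ell_p^k$. We identify a sequence $s=(x_1,\dots,x_k)$ with the linear map $a\mapsto sa=\sum a_ix_i$.

A linear map $B:\ell_p^l\to\ell_p^k$ is an *$\omega$-map* if it sends the basis to successive unit vectors. It is an *$\omega^2$-map* if it sends the basis to disjointly supported unit vectors.

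We use the Second Stabilization Principle of [ORS], in the special case of $\ell_p^k$. It says that, given $C,\eta>0$ and $l$, for all large $k$ every $C$-Lipschitz real function on $\ell_p^k$ has oscillation less than $\eta$ on the unit sphere of some $l$-dimensional block subspace. It has the following consequence.

**(S)** *Let $(\mathcal M,d)$ be a compact metric space, $C,\eta>0$ and $l\in\mathbb N$. For all large $k$ and every $C$-Lipschitz $\varphi:S_k\to\mathcal M$, there are an $\omega$-map $B:\ell_p^l\to\ell_p^k$ and $\mu\in\mathcal M$ such that $d(\varphi(Ba),\mu)\le\eta$ for all $a\in S_l$.*

To see this, apply the principle successively to Lipschitz extensions of the functions $d(\varphi(\cdot),\mu_i)$, where $(\mu_i)$ is a finite $\eta/2$-net of $\mathcal M$.

**Lemma 1.** *Let $\xi\in\{\omega,\omega^2\}$, let $\mathcal F$ be a $\xi$-large set of $N$-tuples of sequences in a vector space, and let $\mathcal M$ be a compact metric space. For each $s\in\mathcal F$, let*
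$$\varphi_s:S_{|s_1|}\times\dots\times S_{|s_N|}\to\mathcal M$$
*be $C$-Lipschitz for the maximum metric. Then for every $\eta>0$ there are $\mu\in\mathcal M$ and a $\xi$-large set of tuples $(s_1B_1,\dots,s_NB_N)$, where $s\in\mathcal F$, the $B_j$ are $\xi$-maps, and*
$$d\big(\varphi_s(B_1a_1,\dots,B_Na_N),\mu\big)\le\eta\quad\text{for all unit vectors }a_1,\dots,a_N.$$

*Proof.* The space $\operatorname{Lip}_C(S_k,\mathcal M)$ of $C$-Lipschitz maps, with the uniform metric, is compact by the Arzelà–Ascoli theorem.

*Step 1: $\xi=\omega$ and $N=1$.* The set $\mathcal F$ contains arbitrarily long sequences. For each $l$, apply (S) with tolerance $\eta/2$ to a sufficiently long one, obtaining a point $\mu_l$. Any cluster point $\mu$ of $(\mu_l)$ works.

*Step 2: for either $\xi$, the case $N=1$ implies all cases.* Use induction on $N$. For each $s_1$ whose section is large, regard the functions $\varphi_{(s_1,\dots,s_N)}$ as functions of their last $N-1$ variables, with values in $\operatorname{Lip}_C(S_{|s_1|},\mathcal M)$. The induction hypothesis, with tolerance $\eta/2$, gives a function $\psi_{s_1}$ in this space and a large set $\mathcal G_{s_1}$ of $(N-1)$-tuples.

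Apply the case $N=1$ to the functions $\psi_{s_1}$, again with tolerance $\eta/2$. We obtain $\mu$ and a large set of sequences $s_1B_1$. The tuples $(s_1B_1,g)$ with $g\in\mathcal G_{s_1}$ form the required set.

*Step 3: $\xi=\omega^2$ and $N=1$.* We may assume that $\mathcal F$ is a tree $T$: to an initial segment, assign the restriction of the function belonging to one of its extensions.

Fix $m$. Choose $N$ so that (S) applies on $S_N$ with $l=m$ and tolerance $\eta/3$. The set $T^{[N]}$ is $\omega$-large. For a tuple in it with concatenation $s$, consider the map
$$(a_1,\dots,a_N)\longmapsto\big[t\mapsto\varphi_s(t_1a_1,\dots,t_Na_N)\big]\in\operatorname{Lip}_C(S_N,\mathcal M).$$
This map is $C$-Lipschitz. Steps 1 and 2 give an $\omega$-large set $\mathcal G$ of tuples $(g_i)=(s_iB_i)$ on which it is within $\eta/3$ of a single $\psi\in\operatorname{Lip}_C(S_N,\mathcal M)$. By (S), there are successive unit vectors $b_1,\dots,b_m\in\ell_p^N$ such that $\psi$ is within $\eta/3$ of a point $\mu_m$ on the unit sphere of their span.

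Partition $\{1,\dots,N\}$ into successive intervals $I_j\supseteq\operatorname{supp}b_j$. For $(g_i)\in\mathcal G$ put
$$l_j=\min_{i\in I_j}|g_i|,\qquad h_j=\Big(\sum_{i\in I_j}b_j(i)\,g_i(k)\Big)_{k=1}^{l_j},$$
where $g_i(k)$ is the $k$th term of $g_i$. The $g_i$ can be chosen in turn as long as we wish, so the tuples $(h_1,\dots,h_m)$ form an $\omega$-large set. Their concatenations therefore form a set of order at least $\omega m$.

Each concatenation equals $sB$, where $B$ is the $\omega^2$-map
$$B(c_1,\dots,c_m)=\big(b_j(i)B_ic_j\big)_{j\le m,\ i\in I_j}.$$
Here $c_j\in\ell_p^{l_j}$ is padded with zeros when necessary. For a unit vector $c=(c_1,\dots,c_m)$, the point $\varphi_s(Bc)$ is within $\eta/3$ of $\psi(\sum_j\|c_j\|_pb_j)$, and hence within $2\eta/3$ of $\mu_m$.

Let $\mu$ be a cluster point of $(\mu_m)$. The union of these sets of concatenations, over all $m$ with $d(\mu_m,\mu)\le\eta/3$, has order at least $\omega^2$. ∎

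The next inequality is the source of the exact constant.

**Lemma 2.** *Let $\nu$ be a norm on $\mathbb R^n$ such that*
$$\nu\Big(\sum_{l=1}^k\pm b_{j_l}e_{i_l}\Big)\le\lambda\nu(b)$$
*for all $b$, all signs, and all $i_1<\dots<i_k$ and $j_1<\dots<j_k$. Then the basis of $(\mathbb R^n,\nu)$ is $\lambda n^{1/r}$-equivalent to the $\ell_p^n$ basis.*

*Proof.* Fix $b\neq0$ and a functional $f$ of dual norm one, and put $Q=\lambda\nu(b)$. It suffices to prove
$$\|f\|_q\|b\|_p\le n^{1/r}Q. \tag{3.1}$$
Indeed, if $f$ norms $a$, then (3.1) gives $\nu(a)/\|a\|_p\le\lambda n^{1/r}\nu(b)/\|b\|_p$.

From now on let $(f_i)$ and $(b_i)$ denote the decreasing rearrangements of $|f|$ and $|b|$. Move the $k$ largest coordinates of $b$, in their original order and with suitable signs, to the positions of the $k$ largest coordinates of $f$. The hypothesis and the rearrangement inequality give
$$\sum_{i=1}^kf_ib_{k+1-i}\le Q\qquad(1\le k\le n). \tag{3.2}$$

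Put $U_k=\sum_{i\le k}f_i^2$ and $V_k=\sum_{i\le k}b_i^2$. For $i,j\le k$ we have $f_ib_j\ge f_kb_k$ and
$$f_i^2b_j^2\ge f_i^2b_k^2+f_k^2b_j^2-f_k^2b_k^2.$$
Squaring (3.2) therefore yields
$$\begin{aligned}Q^2&\ge b_k^2U_k+f_k^2V_k+(k^2-2k)f_k^2b_k^2\\&\ge b_k^2U_k+f_k^2V_k-f_k^2b_k^2=U_kV_k-U_{k-1}V_{k-1}.\end{aligned}$$
Summing over $k$ gives $\|f\|_2\|b\|_2\le\sqrt n\,Q$.

The case $k=1$ of (3.2) gives $\|f\|_\infty\|b\|_1\le nQ$. If $p\le2$, put $\theta=2/q$. By Hölder's inequality,
$$\|f\|_q\|b\|_p\le(\|f\|_2\|b\|_2)^\theta(\|f\|_\infty\|b\|_1)^{1-\theta}\le n^{1/p}Q.$$
If $p>2$, exchange the roles of $f$ and $b$ in this last step. ∎

**Proof of the upper bounds in Theorem A.** It suffices to show $\kappa(\xi n,K)\le n^{1/r}$. Fix $\eta>0$.

Let $\mathcal N_k$ be the compact space of norms on $\mathbb R^k$ lying between $K^{-1}\|\cdot\|_p$ and $K\|\cdot\|_p$, with the uniform metric on $S_k$. Two such norms at distance at most $\eta/K$ differ by a factor of at most $1+\eta$.

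For each $k\le n$, partition $\mathcal N_k$ into finitely many sets of diameter at most $\eta/K$. Ramsey's theorem gives $N$ with the following property. For every $\nu\in\mathcal N_N$ there is an $n$-element set $I$ such that the restrictions of $\nu$ to any two subsets of $I$ of equal size, identified in increasing order, differ by a factor of at most $1+\eta$.

Let $T$ be an $\ell_p$-$K$-tree with $o(T)\ge\xi N$. For $s\in T^{[N]}$, the map
$$\varphi_s(a_1,\dots,a_N)=\Big[t\mapsto\Big\|\sum_jt_js_ja_j\Big\|\Big]\in\mathcal N_N$$
is $K$-Lipschitz. Lemma 1 gives $\nu\in\mathcal N_N$ and a $\xi$-large set $\mathcal G$ of tuples $(g_j)=(s_jB_j)$ such that
$$(1+\eta)^{-1}\nu(t)\le\Big\|\sum_jt_jg_ja_j\Big\|\le(1+\eta)\nu(t) \tag{3.3}$$
for all $t$ and all unit vectors $a_j$.

Replacing $a_j$ by $\pm a_j$ shows that changes of sign increase $\nu$ by a factor of at most $(1+\eta)^2$. By convexity, the same holds for all coordinate multipliers in $[-1,1]^N$. Choose $I$ as above. Then Lemma 2 applies to $\nu$ on $\mathbb R^I$ with $\lambda=(1+\eta)^3$.

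By (3.3), the concatenation of $(g_j)_{j\in I}$ is $(1+\eta)^5n^{1/r}$-equivalent to the $\ell_p$ basis. The norms of its terms differ by a factor of at most $(1+\eta)^3$. After normalization, its constant is at most $(1+\eta)^8n^{1/r}$.

By Section 2, these concatenations generate a tree of order at least $\xi n$. Normalization preserves proper extensions, so it does not decrease the order. If $\xi=\omega$, the resulting tree is a block tree of $T$. Since $\eta$ is arbitrary, the proof is complete. ∎

## 4. An auxiliary norm and its entropy

Products and powers of scalar sequences are taken coordinatewise, and $Ix$ is the restriction of $x$ to $I$. Vectors are *successive* if they are supported in successive finite intervals. Zero vectors are allowed.

Put $R_k=2^{k^2}$. There is a 1-unconditional norm on $c_{00}$ satisfying
$$\|x\|_E=\max\{\|x\|_\infty,\|\pi(x)\|_2\},\qquad \pi(x)(k)=2^{-k}\sup_{I_1<\dots<I_{R_k}}\sum_{h=1}^{R_k}\|I_hx\|_E\quad(k\ge1),$$
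where the $I_h$ are intervals. To obtain it, iterate the right-hand side starting from $\|\cdot\|_\infty$. The iterates increase and are bounded by $\|\cdot\|_1$, since $\sum_k4^{-k}=1/3$. Their limit solves the equation. This is a variant of the norm in [OS2, §1]. Denote its dual norm by $\|\cdot\|_{E^*}$.

Each coordinate of $\pi$ is a norm, and $\pi(x)(k)\le2^{-k}\|x\|_1$. For $N\ge2$ successive vectors,
$$\sum_{i=1}^N\|x_i\|_E\le\gamma(N)\Big\|\sum_{i=1}^Nx_i\Big\|_E,\qquad\gamma(N)=2^{\lceil\sqrt{\log_2N}\,\rceil}. \tag{4.1}$$

An *average of level $k$* is a vector $y=l^{-1}\sum_{i=1}^lx_i$, where $l\ge R_k$ and the $x_i\ge0$ are successive with $\|x_i\|_E\le1$. Any restriction of such a vector is again an average of level $k$.

Two families of $l$ and $R$ successive intervals have fewer than $l+R$ intersecting pairs. Hence an average $y$ of level $k$ satisfies
$$\sum_{h=1}^R\|I_hy\|_E\le2\qquad(I_1<\dots<I_R,\ R\le R_k). \tag{4.2}$$

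Call successive vectors $y_1,\dots,y_n$ *rapidly increasing* if there are integers $1\le k_1<\dots<k_{n+1}$ such that each $y_j$ is an average of level $k_j$ and
$$\big\|\pi(y_j)\mathbf 1_{(k_{j+1},\infty)}\big\|_2\le3\cdot2^{-k_j/2}. \tag{4.3}$$
Let $A_n$ be the supremum of $\|\sum_{j=1}^ny_j\|_E$ over all such sequences, and put $A_0=0$.

**Lemma 3.** $A_n/n\to0$.

*Proof.* Consecutive subfamilies of a rapidly increasing sequence are rapidly increasing. Thus $(A_n)$ is subadditive, and $\lambda=\lim A_n/n\le1$ exists. Fix $\rho>\lambda$, and choose $C$ with $A_m\le\rho m+C$ for all $m\geq0$. Fix $k$, and let $y=\sum_{j=1}^ny_j$ be the sum of a rapidly increasing sequence.

The restriction of $y$ to an interval consists of a consecutive subfamily and at most two partial terms. Hence, for at most $R_k$ successive intervals,
$$\sum_h\|I_hy\|_E\le\rho n+R_k(C+2).$$
It follows that
$$\|\pi(y)\mathbf 1_{[1,k]}\|_2\le\big(\rho n+R_k(C+2)\big)/\sqrt3.$$

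For the remaining coordinates use $\pi(y)\le\sum_j\pi(y_j)$. Split $\pi(y_j)\mathbf 1_{(k,\infty)}$ into its parts on $[1,k_j]$, $(k_j,k_{j+1}]$ and $(k_{j+1},\infty)$.

* By (4.2), each first part has $\ell_2$-norm at most $2^{1-k}$.
* The second parts are disjointly supported, and each has norm at most one.
* By (4.3), the norms of the third parts have sum less than $8$.

Since $\|y\|_\infty\le1$, we obtain
$$A_n\le\big(\rho n+R_k(C+2)\big)/\sqrt3+2^{1-k}n+\sqrt n+8.$$
Divide by $n$ and let $n\to\infty$. Then let $k\to\infty$ and $\rho\downarrow\lambda$. This gives $\lambda\le\lambda/\sqrt3$, so $\lambda=0$. ∎

A *probability vector* is a finitely supported $u\ge0$ with $\sum_iu(i)=1$. Following [OS1], put
$$\Phi(u)=\max\Big\{\sum_{i\in\operatorname{supp}u}u(i)\log x(i):x\ge0,\ \|x\|_E\le1\Big\}.$$
By compactness and strict concavity, there is a unique maximizer $F(u)$ with the same support as $u$. Define $F^*(u)=u/F(u)$ on this support, and zero elsewhere.

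Differentiating along the segment from $F(u)$ to any $z\ge0$ with $\|z\|_E\le1$ gives $\langle z,F^*(u)\rangle\le1$. Thus $\|F^*(u)\|_{E^*}\le1$. The identity $u=F(u)F^*(u)$ is Lozanovskii's factorization.

For probability vectors $u_i$, write $u_G=|G|^{-1}\sum_{i\in G}u_i$. The next lemma is a form of the blocking argument of [OS1].

**Lemma 4.** *For $R\ge2$ and $\tau>0$ there is $N$ with the following property. Given successive probability vectors $u_1,\dots,u_N$, there are nonempty sets $G_1<\dots<G_R$ of equal size in $\{1,\dots,N\}$ such that, with $G=\bigcup_lG_l$ and $y=R^{-1}\sum_lF(u_{G_l})$,*
$$\big\|\sqrt{u_G}-\sqrt{yF^*(u_G)}\big\|_2^2\le\tau.$$

*Proof.* For $m\ge2$ successive probability vectors $v_1,\dots,v_m$ with mean $v$, define their *defect* by
$$\Delta=\Phi(v)-\frac1m\sum_l\Phi(v_l)+\log m.$$
Let $t_l$ be the $E$-norm of the restriction of $F(v)$ to $\operatorname{supp}v_l$. Then
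$$\sum_iv_l(i)\log F(v)(i)\le\Phi(v_l)+\log t_l,$$
and $\sum_lt_l\le\gamma(m)$ by (4.1). Concavity of the logarithm gives $\Delta\le\log\gamma(m)$.

Take $N=R^h$, where $h^{-1}\log\gamma(R^h)\le\tau$. Divide $\{1,\dots,N\}$ into $R$ equal intervals, divide each of these in the same way, and continue for $h$ generations. To each divided interval $G$, with pieces $G_1,\dots,G_R$, assign the defect of $(u_{G_l})_{l\le R}$.

The sum of the mean defects of the $h$ generations telescopes to the defect of $(u_1,\dots,u_N)$, which is at most $\log\gamma(N)$. Hence some $G$ has defect $\Delta\le\tau$.

For this $G$, put $u=u_G$ and $\sigma=y/F(u)$ on $\operatorname{supp}u$. Then
$$\sum u\log\sigma=-\Delta\ge-\tau,\qquad\sum u\sigma=\langle y,F^*(u)\rangle\le1.$$
Jensen's inequality gives $\sum u\sqrt\sigma\ge e^{-\tau/2}$. Therefore
$$\big\|\sqrt u-\sqrt{yF^*(u)}\big\|_2^2=\sum u(1-\sqrt\sigma)^2\le2-2e^{-\tau/2}\le\tau.\qquad∎$$

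## 5. The distorting norm

Fix $0<\delta<1/4$. By Lemma 3, choose an integer $M\ge1/\delta$ with
$$A_M\le\delta^2M. \tag{5.1}$$
Define decreasing subsets of the unit ball of $\ell_2$ by
$$D_k=\big\{\sqrt{yy^*}:y\text{ is an average of level }k,\ y^*\ge0,\ \|y^*\|_{E^*}\le1\big\}.$$
For nonnegative sequences, the Cauchy–Schwarz inequality gives
$$\big\langle\sqrt{xx^*},\sqrt{yy^*}\big\rangle^2\le\langle x,y^*\rangle\langle y,x^*\rangle. \tag{5.2}$$

Let $C_m$ be the set of probability vectors $u$ such that, with $t=\min\operatorname{supp}u$,
$$t>m,\qquad\operatorname{dist}_{\ell_2}(\sqrt u,D_m)\le\delta,\qquad\langle\sqrt u,d\rangle\le2\delta\ \text{ for all }d\in D_t.$$
The sets $C_m$ decrease with $m$. The essential point is that the last condition involves the *minimum* of the support.

**Proposition 5.**

1. *For every $m$ there is $N(m)$ such that any $N(m)$ successive probability vectors have a mean $u_G$ belonging to $C_m$.*
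2. *If $v\in C_1$, $u\in C_m$ and $\min\operatorname{supp}v\le m$, then $\langle\sqrt u,\sqrt v\rangle\le3\delta$.*

*Proof.* For (2), note that $D_m\subseteq D_{\min\operatorname{supp}v}$. Thus $\langle\sqrt v,d\rangle\le2\delta$ for all $d\in D_m$, while $\operatorname{dist}(\sqrt u,D_m)\le\delta$.

For (1), discard the first $m$ vectors, so that all supports lie beyond $m$. Apply Lemma 4 with $R=MR_m$ and $\tau=\delta^2/M$, and put $x^*=F^*(u_G)$.

Divide $G_1,\dots,G_R$ into $M$ consecutive groups of $R_m$ sets. Let $v_j$ be the mean of the $u_{G_l}$ in the $j$th group, and let $x_j$ be the mean of the corresponding $F(u_{G_l})$. Then $g_j=\sqrt{x_jx^*}$ belongs to $D_m$ and is supported in $\operatorname{supp}v_j$. By disjointness, Lemma 4 says that
$$\frac1M\sum_{j=1}^M\|\sqrt{v_j}-g_j\|_2^2\le\frac{\delta^2}M.$$
In particular, $\|\sqrt{v_j}-g_j\|_2\le\delta$ for every $j$.

Suppose that no $v_j$ belongs to $C_m$. Put $t_j=\min\operatorname{supp}v_j$ and $t_{M+1}=1+\max\operatorname{supp}v_M$. For each $j$ there is then $\sqrt{y_jy_j^*}\in D_{t_j}$ with
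$$\big\langle g_j,\sqrt{y_jy_j^*}\big\rangle>\delta.$$
We may restrict $y_j$ to $\operatorname{supp}v_j$. Since $\langle x_j,y_j^*\rangle\le1$, (5.2) gives $\langle y_j,x^*\rangle>\delta^2$.

The $y_j$ are successive, and $y_j$ is an average of level $t_j$. Also $\|y_j\|_1\le t_{j+1}$, so
$$\big\|\pi(y_j)\mathbf 1_{(t_{j+1},\infty)}\big\|_2\le t_{j+1}2^{-t_{j+1}}\le3\cdot2^{-t_j/2}.$$
Thus $(y_j)$ is rapidly increasing, and
$$\delta^2M<\Big\langle\sum_jy_j,x^*\Big\rangle\le A_M.$$
This contradicts (5.1). ∎

Applying (1) to the vectors $|z_i|^p$ gives the following statement.

**(H)** *Every normalized block sequence $z_1,\dots,z_{N(m)}$ in $\ell_p$ has a combination $w=|G|^{-1/p}\sum_{i\in G}z_i$ with $|w|^p\in C_m$.*

Now fix $K\ge1$ and define
$$|\!|\!|x|\!|\!|_p=\max\Big\{\|x\|_\infty,\ K^{-1}\|x\|_p,\ \sup_{v\in C_M}\langle v^{1/q},|x|\rangle\Big\}. \tag{5.3}$$
This norm lies between $K^{-1}\|\cdot\|_p$ and $\|\cdot\|_p$, and its unit vector basis is normalized and 1-unconditional. If $|w|^p\in C_M$, then $|\!|\!|w|\!|\!|_p=1$. We also use $|\!|\!|\cdot|\!|\!|_q$, obtained by exchanging $p$ and $q$.

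Put $\varepsilon=(4\delta)^{2/\max(p,q)}$. For probability vectors $u,v$, Hölder's inequality gives
$$\langle v^{1/q},u^{1/p}\rangle\le\langle\sqrt u,\sqrt v\rangle^{2/\max(p,q)}. \tag{5.4}$$
For example, when $q\ge2$, write $v^{1/q}u^{1/p}=(\sqrt{uv})^{2/q}u^{1-2/q}$.

**Lemma 6.** *Let $w_1,\dots,w_n$ be successive nonzero vectors with $|\!|\!|w_1|\!|\!|_p\le1$. For $j\ge2$, suppose that $|w_j|^p\in C_{m_j}$, where $m_j\ge\max\operatorname{supp}w_{j-1}$. Then*
$$|\!|\!|w_1+\dots+w_n|\!|\!|_p\le\max\big\{1+n\varepsilon,\ K^{-1}(\|w_1\|_p^p+n-1)^{1/p}\big\}.$$

*Proof.* Only the last term of (5.3) needs an estimate. Let $v\in C_M$, and let $j$ be the first index for which $\operatorname{supp}v$ meets $\operatorname{supp}w_j$, if there is one. The contribution of $w_j$ is at most one.

For $i>j$ we have $\min\operatorname{supp}v\le m_i$. By Proposition 5(2) and (5.4), the contribution of $w_i$ is at most $\varepsilon$. ∎

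## 6. The lower bounds

**Lemma 7.** *Let $U$ be a tree of linearly independent sequences in $\ell_p$. Suppose either that $o(U)\ge\omega$ and its nodes are block sequences of the unit vector basis, or that $o(U)\ge\omega^2$. For every $m$ and $\rho>0$ there are $s\in U$, $y\in\operatorname{span}s$ and $w$ with $|w|^p\in C_m$ and $\|y-w\|_p<\rho$.*

*Proof.* The first case is (H). In the second case let $N=N(m)$. The set $U^{[N]}$ is $\omega$-large, so we can choose the segments $s_1,\dots,s_N$ of a node in turn, each as long as we wish. We simultaneously choose successive unit vectors $z_j$.

At step $j$, put $t=\max\operatorname{supp}z_{j-1}$, with $t=0$ at the first step. Choose $s_j$ of length greater than $t$. Its span contains an $\ell_p$-unit vector $y_j$ vanishing on $[1,t]$. Choose a finitely supported unit vector $z_j$, supported beyond $t$, with $\|y_j-z_j\|_p<\rho/N$.

Apply (H) to $(z_j)$ to obtain $w$, and let $y$ be the same combination of the $y_j$. ∎

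**Proof of the lower bounds in Theorem A.** Put
$$Z=\begin{cases}(\ell_p,|\!|\!|\cdot|\!|\!|_p),&p\le2,\\(\ell_q,|\!|\!|\cdot|\!|\!|_q)^*,&p>2.\end{cases}$$
The unit vector basis of $Z$ is normalized, 1-unconditional and $K$-equivalent to the $\ell_p$ basis. For every $\beta<\omega_1$, its finite subsequences indexed by the Schreier family $\mathcal S_\beta$ form a countable well-founded $\ell_p$-$K$-tree of order at least $\beta$. Every block tree of this tree consists of block sequences of the unit vector basis.

It therefore suffices to bound $L$ from below for an $\ell_p$-$L$-tree $T$ in $Z$, whose nodes are assumed to be block sequences when $\xi=\omega$. We treat two cases together:
$$\begin{array}{lll}\text{(i)}&o(T)\ge\xi n,&H=\max\{1+n\varepsilon,\ K^{-1}n^{1/r}\};\\[2pt]\text{(ii)}&o(T)>\xi(n-1),&H=\max\{1+n\varepsilon,\ (1+(n-1)K^{-r})^{1/r}\}.\end{array}$$
We shall prove that
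$$L\ge n^{1/r}/H. \tag{6.1}$$
Letting $\delta\to0$ then gives the lower bounds in (1) and (2). Part (3) follows from (1) by monotonicity.

First note that $|w|^p\in C_M$ implies $\|w\|_Z=1$. For $p\le2$ this was observed above. For $p>2$, (5.3) gives $|\langle f,w\rangle|\le|\!|\!|f|\!|\!|_q$ for all $f$, while $\|w\|_Z\ge\|w\|_p=1$.

*Choice of vectors.* Fix $0<\rho<1$. We choose segments $s_j$, vectors $y_j\in\operatorname{span}s_j$ and successive vectors $w_j$, for $j=1,\dots,n$, such that
$$s_1{}^\frown\cdots{}^\frown s_j\in T^{\xi(n-j)},\qquad\|w_j\|_Z=1,\qquad\|y_j-w_j\|_Z<\rho.$$
In case (i), start by applying Lemma 7 to $T^{\xi(n-1)}$, obtaining $|w_1|^p\in C_M$. In case (ii), take any $s_1\in T^{\xi(n-1)}$, let $y_1$ be its first term, and let $w_1$ be a normalized finitely supported approximation of $y_1$.

For $j\ge2$, let $s$ be the concatenation of the earlier segments. By (2.1), the tree $(T^{\xi(n-j)})_s$ has order at least $\xi$. Apply Lemma 7 to it with
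$$m_j=\max\{M,\max\operatorname{supp}w_{j-1}\}.$$
This gives $s_j$, $y_j$ and $w_j$ with $|w_j|^p\in C_{m_j}$.

The $y_j$ are disjoint blocks of a single node of $T$. If $c,C$ are the equivalence constants of that node, the coefficient vector of $y_j$ has $\ell_p$-norm between $\|y_j\|_Z/C$ and $\|y_j\|_Z/c$. Consequently
$$L^{-1}(1-\rho)n^{1/p}\le\Big\|\sum_jy_j\Big\|_Z\le L(1+\rho)n^{1/p}. \tag{6.2}$$

*The case $p\le2$.* We have $\|w_1\|_p=1$ in case (i) and $\|w_1\|_p\le K$ in case (ii). Lemma 6 gives $\|\sum_jy_j\|_Z\le H+n\rho$. Use the left inequality in (6.2) and let $\rho\to0$ to obtain (6.1).

*The case $p>2$.* Put $f_j=\operatorname{sgn}(w_j)|w_j|^{p/q}$, with one exception: in case (ii), let $f_1$ be a norming functional of $w_1$ supported in $\operatorname{supp}w_1$. Then
$$|\!|\!|f_j|\!|\!|_q=\langle f_j,w_j\rangle=1\ \text{ for all }j,\qquad|f_j|^q\in C_{m_j}\ \text{ for }j\ge2.$$
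Also $\|f_1\|_q=1$ in case (i) and $\|f_1\|_q\le K$ in case (ii).

Lemma 6, with $q$ in place of $p$, gives $|\!|\!|\sum_jf_j|\!|\!|_q\le H$. Hence $\|\sum_jy_j\|_Z\ge n/H-n\rho$. The right inequality in (6.2) now yields $L\ge n^{1/q}/H$ as $\rho\to0$. This is (6.1), and Theorem A is proved. ∎

## 7. Spreading models and asymptotic models

Take $\delta$ so small that $\varepsilon\le1/K$ and $\delta^{1/p}\le1/K$. We use the norm $|\!|\!|\cdot|\!|\!|=|\!|\!|\cdot|\!|\!|_p$ of (5.3), for every $1<p<\infty$.

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Limits over tuples $(i_1,\dots,i_N)$ mean iterated limits $\lim_{i_1\to\mathcal U}\cdots\lim_{i_N\to\mathcal U}$. The phrase *almost all tuples* refers to the corresponding product ultrafilter.

**Proposition 8.** *Let $(z_i^k)_{k,i\ge1}$ be finitely supported unit vectors of $\ell_p$ such that $\min\operatorname{supp}z_i^k\to\infty$ as $i\to\infty$, for each row $k$. There are $N$ and $a,b\in S_N$ such that, for almost all tuples, the vectors $z_{i_1}^1,\dots,z_{i_N}^N$ are successive and*
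$$|\!|\!|\textstyle\sum_ka_kz_{i_k}^k|\!|\!|=1,\qquad|\!|\!|\sum_kb_kz_{i_k}^k|\!|\!|=1/K.$$

*Proof.* For any fixed finite set of rows, the vectors are successive for almost all tuples. Apply (H) with $m=M$ to the first $N(M)$ rows. There are only finitely many possible sets $G$, so one of them works for almost all tuples. This gives $a$. We construct $b$ in two steps.

*Step 1: an average with a uniform tail bound.* Fix a level $h$, and put $R=R_h$. Take finitely many consecutive rows, starting at any prescribed row, and enough for Lemma 4 with $\tau=\delta^2$. Apply that lemma to $u_k=|z_{i_k}^k|^p$. The same sets $G_1<\dots<G_R$ of rows work for almost all tuples.

Put $x_l=F(u_{G_l})$ and $y=R^{-1}\sum_lx_l$. For almost all tuples, $y$ is an average of level $h$ and
$$\big\|\sqrt{u_G}-\sqrt{yF^*(u_G)}\big\|_2\le\delta. \tag{7.1}$$

We next use weak limits of the sequences $\pi(x)$, as in [OS2]. The vector $\pi(x_l)$ lies in the unit ball of $\ell_2$ and depends only on $(i_k)_{k\in G_l}$. Let $\zeta_l$ be its weak limit. Then
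$$\lim\|\pi(x_l)-\zeta_l\|_2^2=\lim\|\pi(x_l)\|_2^2-\|\zeta_l\|_2^2\le1.$$
For $l<l'$, the limits in the indices from $G_{l'}$ are taken while those from $G_l$ are fixed. Hence
$$\lim\langle\pi(x_l)-\zeta_l,\ \pi(x_{l'})-\zeta_{l'}\rangle=0.$$
Put $\zeta=R^{-1}\sum_l\zeta_l$. It follows that, for almost all tuples,
$$\Big\|R^{-1}\sum_l\pi(x_l)-\zeta\Big\|_2\le2R^{-1/2}.$$
Choose $h'>h$ with $\|\zeta\mathbf 1_{(h',\infty)}\|_2\le R^{-1/2}$. Since $\pi(y)\le R^{-1}\sum_l\pi(x_l)$ coordinatewise,
$$\|\pi(y)\mathbf 1_{(h',\infty)}\|_2\le3R^{-1/2}\le3\cdot2^{-h/2} \tag{7.2}$$
for almost all tuples. The number $h'$ does not depend on the tuple.

*Step 2: iteration.* Perform Step 1 on $M$ successive groups of rows. Start at level $h=1$, and each time take the preceding $h'$ as the new level. Only a fixed finite number of rows is used. Let $G^{(j)}$ and $y_j$ be the set $G$ and the vector $y$ from the $j$th application. Put
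$$w=M^{-1/p}\sum_{j=1}^M|G^{(j)}|^{-1/p}\sum_{k\in G^{(j)}}z_{i_k}^k.$$
Its coefficient vector $b$ is a fixed unit vector. We pad $a$ and $b$ with zeros to a common length $N$.

The following statements hold for almost all tuples. By (7.2), the sequence $(y_j)_{j=1}^M$ is rapidly increasing. Put
$$y_j^*=F^*(u_{G^{(j)}}),\qquad d=M^{-1/2}\sum_j\sqrt{y_jy_j^*}.$$
By (7.1) and disjointness, $\big\||w|^{p/2}-d\big\|_2\le\delta$.

Let $\sqrt{xx^*}\in D_M$. The $y_j^*$ are successive and $M\le R_M$, so (4.2) gives $\sum_j\langle x,y_j^*\rangle\le2$. By (5.2), the Cauchy–Schwarz inequality and (5.1),
$$\langle\sqrt{xx^*},d\rangle\le M^{-1/2}\Big(\sum_j\langle x,y_j^*\rangle\Big)^{1/2}\Big\langle\sum_jy_j,x^*\Big\rangle^{1/2}\le\sqrt{2A_M/M}\le\sqrt2\,\delta.$$
Thus every $v\in C_M$ satisfies
$$\langle\sqrt v,|w|^{p/2}\rangle\le(2+\sqrt2)\delta\le4\delta.$$
By (5.4), $\langle v^{1/q},|w|\rangle\le\varepsilon\le1/K$. Finally, $\|w\|_\infty\le M^{-1/p}\le1/K$ and $\|w\|_p=1$. Therefore $|\!|\!|w|\!|\!|=1/K$. ∎

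**Proof of Theorem B.** For (1), apply Proposition 8 with $z_i^k=z_i/\|z_i\|_p$. Almost all tuples satisfy $N\le i_1<\dots<i_N$, so we may take $F=\{i_1,\dots,i_N\}$.

For (2), an asymptotic model in the sense of [HO] is generated by an array $(x_i^k)$ whose rows are normalized basic sequences. Its norm satisfies
$$\nu(a)=\lim|\!|\!|\textstyle\sum_ka_kx_{i_k}^k|\!|\!|.$$
Spreading models are the case of identical rows. The rows are weakly null because the space is reflexive.

Put $\rho_k=\lim_{i\to\mathcal U}\|x_i^k\|_p\in[1,K]$. Given $\eta>0$, keep only an infinite set of rows on which the $\rho_k$ differ by a factor of at most $1+\eta$. This amounts to passing to a subsequence of the basis of the model.

By weak nullity, there are vectors $z_i^k$ as in Proposition 8 with
$$\lim_{i\to\mathcal U}\|x_i^k-\rho_kz_i^k\|_p=0.$$
For the resulting vectors $a$ and $b$,
$$\nu\big((a_k/\rho_k)_k\big)=1,\qquad\nu\big((b_k/\rho_k)_k\big)=1/K.$$
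The $\ell_p$-norms of these two coefficient vectors differ by a factor of at most $1+\eta$. If the model is $L$-equivalent to the $\ell_p$ basis, then $L\ge K/(1+\eta)$. Let $\eta\to0$. ∎
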